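\documentclass[12pt]{amsart}

\usepackage{amssymb,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oz}{{\overline{z}}}
\newcommand{\Teich}{\textit{Teich}}
\newcommand{\QF}{\textit{QF}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\hat{h}}
\newcommand{\ha}{\hat{a}}
\DeclareMathOperator{\Tr}{Tr}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\newcommand{\detp}{\operatorname{det}'}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

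\begin{document}
\title{Holomorphic extensions of determinants of shifted Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $S$ be a closed surface of genus $g>1$. We show that
  $\det(\Delta+\lambda)$ extends holomorphically from
  $\C\times\Teich(S)$ to $\C\times\QF(S)$, and we determine, for every
  complex $\lambda\neq3/4$, whether its logarithm extends in all
  genera. It does when $\lambda=0$ (Kim's theorem on $\detp(\Delta)$)
  and when $\lambda\geq2$. Otherwise it fails to extend in every
  sufficiently large genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues
of the Laplacian $\Delta$ of a closed hyperbolic surface. The
zeta-regularized product $\det(\Delta+\lambda)$ of the numbers
$\lambda_j+\lambda$ is an entire function of $\lambda$. It serves as
the characteristic polynomial of $\Delta$, and its derivative at
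$\lambda=0$ is the determinant $\detp(\Delta)$ of Ray and Singer
\cite{RS}.

As the metric on a surface $S$ of genus $g>1$ varies, these
determinants become functions on the Teichm\"uller space $\Teich(S)$,
which is a totally real submanifold of the quasifuchsian space
$\QF(S)$. Kim \cite{K1}, \cite{K2} proved that $\log\detp(\Delta)$
extends holomorphically to all of $\QF(S)$. For integers $n\geq2$,
McIntyre and Teo \cite{McT} extended the Selberg zeta value $Z(n)$ to
$\QF(S)$ by a convergent product; this extends
$\log\det(\Delta+n(n-1))$. We ask for which $\lambda\in\C$ the function
$\log\det(\Delta+\lambda)$ has such an extension. Genus $1$ suggests an
answer.

\begin{example*}
  The nonzero eigenvalues of the flat torus of area $1$ and modulus
  $z\in\H$ extend to $\H\times\overline{\H}$ as
  \begin{equation*}
    8\pi^2 i\,\frac{(m+nz)(m+nw)}{z-w} , \qquad
    (m,n)\in\Z^2\setminus\{0\} .
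  \end{equation*}
  The image of each of these functions is the open right half plane.
  Thus none of the shifted eigenvalues has a zero precisely when
  $\Re\lambda\geq0$.
\end{example*}

In higher genus the answer is quite different. Let us say that
$\log\det(\Delta+\lambda)$ \emph{extends to $\QF(S)$} if there is a
holomorphic function on $\QF(S)$ whose exponential equals
$\det(\Delta+\lambda)$ on $\Teich(S)$. When $\lambda=0$, we use
$\detp(\Delta)$ instead. Our main result is the following.

\begin{theorem} \label{main}
  Let $\lambda\in\C$.
  \begin{enumerate}
  \item If $\lambda\in\{0\}\cup[2,\infty)$, then
    $\log\det(\Delta+\lambda)$ extends to $\QF(S)$ in every genus
    $g>1$.
  \item If $\lambda\notin\{0,\frac34\}\cup[2,\infty)$, there is a
    number $g_0(\lambda)$ such that $\log\det(\Delta+\lambda)$ does not
    extend to $\QF(S)$ in any genus $g\geq g_0(\lambda)$.
  \end{enumerate}
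\end{theorem}

Thus Kim's theorem is an isolated case, and the bound $2$ is optimal.
Part (1) for $\lambda\geq2$ comes from the product of \cite{McT}, with
real exponents. Most of the work lies in part (2). The classification
falls short of being complete at one point: we have not been able to
decide the value $\lambda=3/4$. We also do not determine the set of
such $\lambda$ in a fixed genus.

The obstruction in part (2) is spectral. In \cite{K2}, Kim extended the
Laplacian to a holomorphic family of elliptic operators $\Delta_\mu$,
parametrized by Beltrami coefficients $\mu$, and constructed their
determinants near the Fuchsian locus. Up to sign, these operators are
the Laplacians of the \emph{Bers metrics} of Bonsante and El~Emam
\cite{BE}. The next theorem gives their characteristic function
everywhere.

\begin{theorem} \label{char}
  In every genus $g>1$, the function $\det(\Delta+\lambda)$ on
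  $\C\times\Teich(S)$ has a unique holomorphic extension
  $D(\lambda,\rho)$ to $\C\times\QF(S)$. If $\mu$ is any smooth
  Beltrami coefficient representing $\rho$, the zeros of
  $D(\cdot,\rho)$ are the negatives of the eigenvalues of $\Delta_\mu$,
  counted with algebraic multiplicity. There is a simple zero at
  $\lambda=0$, and no zero in $[2,\infty)$.
\end{theorem}

This contains Kim's theorem, and the proof does not use the
Belavin-Knizhnik formula. It also shows that the spectrum of
$\Delta_\mu$ depends only on $\rho$.

El~Emam and Sagman \cite[Theorem~D]{ES1} proved that $\Delta_\mu+2$ is
invertible for an open dense set of $\mu$. They expected this to hold
for all $\mu$, and asked whether $\Delta_\mu+k$ is invertible for every
$k>0$. In \cite[Section~6]{ES2} they studied the locus where
invertibility fails, and showed that, among representatives satisfying
a real analyticity condition, it is a condition on $\rho$ alone. Our
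results confirm their expectation and give a negative answer to their
question.

\begin{corollary} \label{bers}
  The operator $\Delta_\mu+k$ is invertible for every $\mu$ and every
  $k\geq2$. If $k\in\C\setminus(\{\frac34\}\cup[2,\infty))$, then in
  every sufficiently large genus it has a kernel for some $\mu$.
\end{corollary}

The delicate range is $\lambda=s(s-1)$ with $1<s<2$. There we use a
Schottky group whose Poincar\'e series at $s$ is very large. The terms
of the associated holomorphic series have phases, but twisting
multiplies any finite set of them by $e^{-4\pi is}$, and so prevents
cancellation. Attaching a small handle then creates an eigenfunction.
Twisting has no effect when $s=3/2$, which is why $\lambda=3/4$ escapes.

\subsection*{Plan of the paper}
Section~\ref{S:prelim} collects background, and Section~\ref{S:char}
proves Theorem~\ref{char}. In Section~\ref{S:closed} we show how to pass
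from eigenvalues on surfaces of infinite area to eigenvalues on closed
surfaces. Section~\ref{S:eigen} constructs the eigenfunctions in
infinite area, and Section~\ref{S:proof} finishes the proof of
Theorem~\ref{main}.

\section{Preliminaries} \label{S:prelim}

\subsection*{Determinants of Laplacians}

For $\lambda>0$, the number $-\log\det(\Delta+\lambda)$ is the
derivative at $z=0$ of $\sum_j(\lambda_j+\lambda)^{-z}$. Since
$\p_\lambda^2\log\det(\Delta+\lambda)=-\Tr(\Delta+\lambda)^{-2}$, we
have for each $\kappa>0$
\begin{equation} \label{det2}
  \det(\Delta+\lambda) = \det(\Delta+\kappa)\,e^{(\lambda-\kappa)b}\,
  {\det}_2\bigl(1+(\lambda-\kappa)(\Delta+\kappa)^{-1}\bigr) ,
\end{equation}
where $b=\p_\lambda\log\det(\Delta+\lambda)|_{\lambda=\kappa}$. This
formula holds for all $\lambda\in\C$. The Carleman determinant
$\det_2(1+K)$ is a holomorphic function of the Hilbert-Schmidt operator
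$K$. The zeros of $t\mapsto\det_2(1+tK)$ are the numbers $-1/\nu$, where
$\nu$ runs over the nonzero eigenvalues of $K$ with algebraic
multiplicity \cite[Chapter~9]{Si}.

Sarnak \cite{Sa} and Voros \cite{V} proved that, for $s>1$,
\begin{equation} \label{selberg}
  \det(\Delta+s(s-1)) = \Phi(s)^{2g-2}Z(s) , \qquad
  Z(s) = \prod_{\{\gamma\}}\prod_{n=0}^\infty
  \bigl(1-e^{-(s+n)\ell_\gamma}\bigr) .
\end{equation}
Here $\{\gamma\}$ runs over the primitive conjugacy classes of
$\pi_1(S)$, and $\ell_\gamma$ is the length of the closed geodesic. The
function $\Phi$ is independent of the surface, and is holomorphic
without zeros for $\Re s>0$.

\subsection*{Quasifuchsian spaces}

Write $S=\H/\Gamma$, and let $\B(\Gamma)$ be the set of smooth
$\Gamma$-invariant Beltrami coefficients $\mu$ on $\C\setminus\R$ with
$\|\mu\|_\infty<1$. The quasiconformal map $w^\mu$ with coefficient
$\mu$ which fixes $0,1,\infty$ conjugates $\Gamma$ to a quasifuchsian
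group $\rho_\mu\in\QF(S)$. We use the following standard facts
\cite{AB}, \cite{B}. The space $\QF(S)$ is contractible. The map
$\mu\mapsto\rho_\mu$ is holomorphic and onto, and its restriction to a
suitable finite-dimensional space through any given $\mu$ is a
submersion at $\mu$. The fixed points of the involution
$\mu^*(z)=\overline{\mu(\oz)}$ map onto $\Teich(S)$.

A holomorphic function on a connected complex manifold is determined by
its values on a totally real submanifold of maximal dimension. We refer
to this as the \emph{identity theorem}.

Each $\ell_\gamma$ extends to a holomorphic function on $\QF(S)$, the
complex length, whose real part is the translation length
(see \cite{BT}). The critical exponent $\delta(\rho)$ is less than $2$,
and $\sum_{\{\gamma\}}e^{-s\Re\ell_\gamma(\rho)}$ converges for
$s>\delta(\rho)$; see \cite{Su}.

\begin{lemma} \label{euler}
  The product $Z(s,\rho)$ in \eqref{selberg}, formed with complex
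  lengths, is holomorphic and has no zeros in a neighborhood of
  $\{(s,\rho):s\in\R,\ s>\delta(\rho)\}$ in $\C\times\QF(S)$.
\end{lemma}
\begin{proof}
  Every $\ell_\gamma$ maps $\QF(S)$ to the right half plane and is real
  on $\Teich(S)$. Fix $(s,\rho)$ in the given set and $\eps>0$. The
  Schwarz lemma gives $|\ell_\gamma(\rho)|\leq C\Re\ell_\gamma(\rho)$,
  and $|\ell_\gamma(\rho')-\ell_\gamma(\rho)|\leq
  \eps\Re\ell_\gamma(\rho)$ for $\rho'$ near $\rho$, uniformly in
  $\gamma$. Hence there is $\sigma>\delta(\rho)$ such that
  $\Re(s'\ell_\gamma(\rho'))\geq\sigma\Re\ell_\gamma(\rho)$ for all
  $\gamma$ and all $(s',\rho')$ near $(s,\rho)$. The series for
  $\log Z$ therefore converges uniformly there.
\end{proof}

\subsection*{The Bers Laplacian}

Let $\mu$ be smooth on $\C\setminus\R$, with $\|\mu\|_\infty<1$. For
$z\in\H$, put $f_+(z)=w^\mu(z)$ and $f_-(z)=w^\mu(\oz)$. The forms
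$df_+$ and $df_-$ are nonzero multiples of $dz+\mu(z)\,d\oz$ and
$d\oz+\mu(\oz)\,dz$, so they are linearly independent. The dual vector
fields $\p_+$ and $\p_-$ commute and are elliptic. Define
\begin{equation*}
  \Delta_\mu = (f_+-f_-)^2\,\p_+\p_- .
\end{equation*}
This elliptic operator does not change if $w^\mu$ is followed by a
M\"obius transformation. Consequently the construction commutes with
the action of $\mathrm{PSL}(2,\R)$, and $\Delta_\mu$ descends to the
quotient of $\H$ by any Fuchsian group preserving $\mu$. If $\mu=\mu^*$,
it is the Laplacian of the hyperbolic metric pulled back by $w^\mu$.

We need the following form of the dependence of $w^\mu$ on $\mu$
(see \cite{AB}, \cite{EaS}, \cite{ES3}).

\begin{lemma} \label{continuity}
  The coefficients of $\Delta_\mu$ depend holomorphically on $\mu$ in
  finite-dimensional linear families. If $\sup_n\|\mu_n\|_\infty<1$ and
  $\mu_n\to\mu$ in $C^\infty_{\mathrm{loc}}(\C\setminus\R)$, then the
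  coefficients of $\Delta_{\mu_n}$ converge to those of $\Delta_\mu$ in
  $C^\infty_{\mathrm{loc}}(\H)$.
\end{lemma}

Indeed, $w^\mu(z)$ is holomorphic in $\mu$, the maps $w^{\mu_n}$
converge uniformly to $w^\mu$, and interior Schauder estimates give
convergence of the derivatives.

A direct calculation shows that each local branch of $(f_+-f_-)^s$
solves
\begin{equation} \label{eigen}
  \Delta_\mu u+s(s-1)u=0 .
\end{equation}
By M\"obius invariance, so does each local branch of
$Q(\cdot,\zeta)^s$, where
\begin{equation*}
  Q(z,\zeta) = \frac{f_+(z)-f_-(z)}{2i\,(f_+(z)-\zeta)(f_-(z)-\zeta)}
\end{equation*}
is the analogue of the Poisson kernel. For a M\"obius transformation
$\psi$,
\begin{equation} \label{covariance}
  f_\pm(z')=\psi(f_\pm(z)) \quad\Longrightarrow\quad
  Q(z',\psi(\zeta))\,\psi'(\zeta) = Q(z,\zeta) .
\end{equation}

\subsection*{Schottky groups}

Write $\Omega(G)$ for the ordinary set of a Schottky group $G$, and
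$\delta(G)$ for its critical exponent. We use three known facts.

\begin{enumerate}
\item[(S1)] Marked Schottky groups of equal rank are conjugate by a
  quasiconformal map which is a diffeomorphism on the ordinary set.
  Every equivariant orientation preserving diffeomorphism between the
  ordinary sets extends to such a map \cite{C}, \cite{Ma}.
\item[(S2)] If $\infty\in\Omega(G)$ and
  $p\in\Omega(G)\setminus G\infty$, then $\sum_{h\in G}|h'(p)|^s$
  converges if and only if $s>\delta(G)$ \cite{Su}.
\item[(S3)] The space of Schottky groups of rank $2$ is connected, and
  $\delta$ is continuous on it. It takes values less than $1$ and
  values arbitrarily close to $2$.
\end{enumerate}
The last assertion follows from the existence of geometrically infinite
groups on the boundary of Schottky space \cite{C}, \cite{Ma}, together
with two theorems of Bishop and Jones \cite{BJ}: the limit set of such a
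group has dimension $2$, and this dimension is lower semicontinuous
under algebraic convergence.

\section{Holomorphic extension of $\det(\Delta+\lambda)$} \label{S:char}

For $\mu\in\B(\Gamma)$, the operator
$\Delta_\mu+\lambda:H^2(S)\to L^2(S)$ is Fredholm. Its index is zero, as
one sees from the homotopy $t\mu$.

\begin{lemma} \label{simple}
  The spectrum of $\Delta_\mu$ is discrete, and $0$ is an eigenvalue of
  algebraic multiplicity one.
\end{lemma}
\begin{proof}
  Suppose $\Delta_\mu u=0$. Then $\alpha_\pm=(\p_\pm u)\,df_\pm$ are
  closed forms on $S$ with sum $du$, so
  \begin{equation*}
    \int_S i\alpha_+\wedge\overline{\alpha}_+ =
    \int_S i\alpha_-\wedge\overline{\alpha}_- .
  \end{equation*}
  The first integrand is nonnegative and the second is nonpositive,
  because $f_+$ preserves orientation and $f_-$ reverses it. Hence $u$
  is constant.

  Let $\omega_\mu=-2i\,(f_+-f_-)^{-2}df_+\wedge df_-$. For every $u$,
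  the form $(\Delta_\mu u)\,\omega_\mu=-2i\,d\alpha_-$ is exact. We
  claim that $\int_S\omega_\mu=4\pi(g-1)$; this is a case of the
  Gauss-Bonnet theorem of \cite{BE}. On $\H$ we have
  $\omega_\mu=i\,d\theta_\mu$, where
  \begin{equation*}
    \theta_\mu = \frac{2\,df_+}{f_+-f_-}-d\log\frac{\p f_+}{\p z} ,
    \qquad \gamma^*\theta_\mu=\theta_\mu+d\log\gamma'
    \quad(\gamma\in\Gamma) .
  \end{equation*}
  Thus $\theta_\mu-\theta_0$ descends to $S$, and $\omega_\mu$ is
  cohomologous to the hyperbolic area form $\omega_0$.

  As the index is zero, the range of $\Delta_\mu$ is the hyperplane
  $\{v:\int_S v\,\omega_\mu=0\}$, which is complementary to the kernel.
  So $0$ is an isolated, algebraically simple eigenvalue. In particular
  the resolvent exists at some point. It is compact, so the spectrum is
  discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
  By Lemma~\ref{euler}, the function
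  \begin{equation*}
    E(s(s-1),\rho)=\Phi(s)^{2g-2}Z(s,\rho)
  \end{equation*}
  is holomorphic and nonzero near $[2,\infty)\times\QF(S)$. Put
  $b=\p_\lambda E/E$.

  Let $V$ be a finite-dimensional space of smooth $\Gamma$-invariant
  Beltrami coefficients with $V^*=V$, and let $U=V\cap\B(\Gamma)$. The
  set $U_\R=\{\mu\in U:\mu=\mu^*\}$ is totally real of maximal dimension
  in the convex set $U$. For $\kappa\geq2$, let $U_\kappa\subset U$ be
  the set where $\Delta_\mu+\kappa$ is invertible. It contains $U_\R$,
  and its complement is an analytic subset by Lemma~\ref{continuity}.
  Hence $U_\kappa$ and $U_\kappa\cap U_{\kappa'}$ are connected.

  The inclusion $H^2(S)\to L^2(S)$ is Hilbert-Schmidt, so
  \begin{equation} \label{D}
    D_\kappa(\lambda,\mu) = E(\kappa,\rho_\mu)\,
    e^{(\lambda-\kappa)b(\kappa,\rho_\mu)}\,
    {\det}_2\bigl(1+(\lambda-\kappa)(\Delta_\mu+\kappa)^{-1}\bigr)
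  \end{equation}
  is holomorphic on $\C\times U_\kappa$. By \eqref{det2} and
  \eqref{selberg}, it equals $\det(\Delta_\mu+\lambda)$ for
  $\mu\in U_\R$. By the identity theorem, the functions $D_\kappa$ agree
  on overlaps. By Lemma~\ref{simple}, the sets $U_\kappa$ cover $U$. We
  obtain a holomorphic function $D$ on $\C\times U$, and \eqref{D} shows
  that its zeros are as stated.

  The identity theorem also gives
  \begin{equation} \label{D=E}
    D(\lambda,\mu)=E(\lambda,\rho_\mu)\neq0 \qquad
    (\lambda\geq2,\ \mu\in U) .
  \end{equation}
  Since $D(\cdot,\mu)$ is entire, it is determined by \eqref{D=E}, and
  so depends only on $\rho_\mu$. It is holomorphic as a function on
  $\C\times\QF(S)$, because $V$ may be chosen to make $U\to\QF(S)$ a
  submersion at any given $\mu$. The zero at $\lambda=0$ is simple by
  Lemma~\ref{simple}, and uniqueness follows from the identity theorem.
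\end{proof}

\section{From Schottky surfaces to closed surfaces} \label{S:closed}

Let $\Gamma_0$ be a Fuchsian Schottky group, possibly cyclic, and let
$N=\H/\Gamma_0$. Write $N_R$ for the closed $R$-neighborhood of the
convex core of $N$. A $\Gamma_0$-invariant Beltrami coefficient $\mu$
with $\|\mu\|_\infty<1$ is \emph{admissible} if it is smooth on
$\Omega(\Gamma_0)$ and vanishes on
$\Omega(\Gamma_0)\cap(\R\cup\{\infty\})$. Its restrictions to the two
half planes define tensors on $N$. These tend to zero at infinity,
together with all their covariant derivatives in the hyperbolic metric.

\begin{lemma} \label{embed}
  For each $R$, the surface $N_R$ embeds isometrically in a closed
  hyperbolic surface of every sufficiently large genus.
\end{lemma}
\begin{proof}
  A funnel of $N$ contains a half plane disjoint from $N_R$. Remove two
  smaller half planes with disjoint closures from it, and glue their
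  boundaries so that the common perpendicular closes up. The resulting
  surface $N'$ contains $N_R$ and a simple closed geodesic $c$ disjoint
  from $N_R$. It covers the double of its convex core. By Scott's
  theorem \cite{Sc}, any compact subset of $N'$, in particular
  $N_R\cup c$, embeds in a finite cover of this double. Cut that cover
  along $c$, and insert a hyperbolic surface of arbitrary positive genus
  with two geodesic boundary curves of the same length as $c$.
\end{proof}

\begin{proposition} \label{transplant}
  Let $\lambda\in\C\setminus(-\infty,0]$. Suppose that $\mu$ is
  admissible and that $(\Delta_\mu+\lambda)u=0$ has a nonzero solution
  in $L^2(N)$. Then $D(\lambda,\cdot)$ has a zero on $\QF(S)$ in every
  sufficiently large genus.
\end{proposition}
\begin{proof}
  Choose closed surfaces $X_g$ of genus $g$ containing $N_{2R_g}$, with
  $R_g\to\infty$. For $R\geq1$, let $0\leq\chi_R\leq1$ be a function
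  equal to $1$ on $N_R$ and supported in the interior of $N_{2R}$, with
  derivatives bounded independently of $R$. Extending $\chi_{R_g}\mu$ by
  zero, we get a smooth Beltrami coefficient $\mu_g$ for the Fuchsian
  group of $X_g$. Fix $t_0$ with $1<t_0<\|\mu\|_\infty^{-1}$, and for
  $|t|\leq t_0$ put
  \begin{equation*}
    P(t)=\Delta_{t\mu}+\lambda \ \text{ on $N$} , \qquad
    P_g(t)=\Delta_{t\mu_g}+\lambda \ \text{ on $X_g$} .
  \end{equation*}
  We measure coefficients in the hyperbolic metric. The following hold
  uniformly in $t$.
  \begin{enumerate}
  \item[(a)] The coefficients of $P_g(t)$ converge to those of $P(t)$ on
    compact subsets of $N$.
  \item[(b)] Given $\eps>0$, there is $R$ such that, outside $N_R$, the
    coefficients of $P(t)$, and of $P_g(t)$ for large $g$, are within
    $\eps$ of those of $\Delta+\lambda$.
  \end{enumerate}
  Both follow from Lemma~\ref{continuity}. For (a), uniformize the
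  surfaces so that $i\in\H$ lies over a fixed point of $N$; the lifts of
  $\mu_g$ then converge to $\mu$ in $C^\infty_{\mathrm{loc}}$. For (b),
  let $i$ lie over points whose distance from the core tends to
  infinity; the lifts then converge to $0$.

  Since $\lambda\notin(-\infty,0]$, the spectral theorem and Bochner's
  formula give $\|v\|_{H^2}\leq C\|(\Delta+\lambda)v\|_{L^2}$, with the
  same constant on all complete hyperbolic surfaces. By (b), a similar
  bound holds for $P_g(t)$ on functions supported outside $N_R$, for one
  fixed $R$. Apply it to $(1-\chi_R)v$, and use (a) and the interior
  elliptic estimate on $N_{3R}$. This gives, for large $g$,
  \begin{equation} \label{apriori}
    \|v\|_{H^2(X_g)} \leq C\bigl(\|P_g(t)v\|_{L^2(X_g)}
    +\|v\|_{L^2(N_{3R})}\bigr) ,
  \end{equation}
  with $C$ independent of $g$ and $t$.

  The same estimate holds for $P(t)$ on $N$. So $P(t):H^2(N)\to L^2(N)$
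  is a holomorphic family of semi-Fredholm operators. As $P(0)$ is
  invertible, they are Fredholm of index zero, and are invertible off a
  discrete set. Choose a circle $c$ with center $1$, inside
  $|t|<t_0$, on which $P(t)$ is invertible.

  There is a constant $C'$ such that
  $\|v\|_{H^2}\leq C'\|P_g(t)v\|_{L^2}$ for $t\in c$ and large $g$.
  Otherwise we could find $t_g\in c$ and unit vectors
  $v_g\in H^2(X_g)$ with $P_g(t_g)v_g\to0$ along a subsequence. By (a)
  and Rellich's theorem, a further subsequence would converge in
  $L^2_{\mathrm{loc}}$ to an element of $H^2(N)$ in the kernel of
  $P(t)$, for some $t\in c$. This element would be nonzero by
  \eqref{apriori}, which is impossible.

  Now suppose that, for infinitely many $g$, the operator $P_g(t)$ is
  invertible throughout the disc bounded by $c$. By the maximum
  principle, $\|P_g(1)^{-1}\|\leq C'$ for these $g$. Applying this to
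  $\chi_Ru$ and letting $g\to\infty$, we get
  \begin{equation*}
    \|\chi_Ru\|_{H^2}\leq C'\|P(1)\chi_Ru\|_{L^2} \qquad
    \text{for every $R$.}
  \end{equation*}
  By (b) and interior estimates, $u\in H^2(N)$. Letting $R\to\infty$
  gives $u=0$, a contradiction. Hence for every large $g$ some $P_g(t)$
  is not invertible, and Theorem~\ref{char} applies.
\end{proof}

\section{Eigenfunctions on Schottky surfaces} \label{S:eigen}

\begin{proposition} \label{existence}
  Suppose that $\lambda\in\C\setminus\R$, or that $0<\lambda<2$ and
  $\lambda\neq3/4$. Then there are a Fuchsian Schottky group $\Gamma_0$
  and an admissible $\mu$ such that $\Delta_\mu+\lambda$ has a nonzero
  kernel in $L^2(\H/\Gamma_0)$.
\end{proposition}

Write $\lambda=s(s-1)$ with $\Re s>1/2$. Then either $s\notin\R$, or
$1<s<2$ and $s\neq3/2$. We treat the two cases in turn.

\subsection*{Nonreal $s$: a spiral}

Choose the sign in $\ell=\pm2\pi i/s$ so that $\Re\ell>0$. Both $i$ and
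$i\ell$ lie in the half plane $\Im(\zeta/\ell)>0$. Hence there is a
smooth function $c:\R\to\C$ with
\begin{equation*}
  c(y+\pi)=c(y)+\pi i , \qquad \Im(c'/\ell)>0 , \qquad
  c(y)=i\ell y \ \text{ near $0$} .
\end{equation*}
The map $w(e^{x+iy})=e^{\ell x+c(y)}$ is quasiconformal, and is
conformal near $\R\setminus\{0\}$. Its Beltrami coefficient $\mu$ is
admissible for the group $\Gamma_0$ generated by $z\mapsto ez$. For
$0<y<\pi$, the function
\begin{equation*}
  u=(f_+-f_-)^s=e^{s\ell x}\bigl(e^{c(y)}-e^{c(-y)}\bigr)^s
\end{equation*}
solves \eqref{eigen}. It is $\Gamma_0$-invariant because $e^{s\ell}=1$.
The expression in parentheses has simple zeros at $y=0$ and $y=\pi$, and
none in between, so $|u|\leq C(\sin y)^{\Re s}$. The area form is
$dx\,dy/\sin^2y$, and therefore $u\in L^2$.

\subsection*{Real $s$: a large Poincar\'e series}

For the rest of this section, $1<s<2$ and $s\neq3/2$. We write
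$\D(x,r)$ for the open disc with center $x$ and radius $r$.

By (S3), there are Schottky groups $G_n\to G_\infty$ of rank $2$ with
$\delta(G_n)<s=\delta(G_\infty)$. After conjugation, we may choose
$p_1,p_2\in\C$ and $r_0>0$ so that the discs $B_m=\D(p_m,2r_0)$ and a
fixed neighborhood of $\infty$ have disjoint closures, contained in the
interior of a Schottky fundamental domain of $G_n$ for all large $n$.
Fix also a Fuchsian Schottky group $F$ of rank $2$ and points
$x_1,x_2\in\R$. Decreasing $r_0$, we arrange the same property for $F$,
the discs $\D(x_m,2r_0)$ and $\infty$.

We now drop the index $n$, and write $h\mapsto\hh$ for an isomorphism
$F\to G=G_n$. Constants in the symbols $O$ and $\asymp$ are independent
of $n$ and $h$. The indices $j,k,m$ take the values $1,2$, and
\emph{we always have $k=3-j$}. For $(h,m)\neq(1,k)$, put
\begin{equation*}
  b_{km}(h)=\frac{\hh'(p_m)}{(\hh p_m-p_k)^2} , \qquad
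  \Pi=\sum_{h\in F}|b_{12}(h)|^s .
\end{equation*}
The point $\hh p_m$ stays away from $p_k$ and $\infty$, and the pole of
$\hh$ lies outside $B_1\cup B_2$. Thus
$|b_{km}(h)|\asymp|\hh'(p_2)|$. By (S2) and Fatou's lemma,
\begin{equation} \label{large}
  \Pi<\infty , \qquad \Pi\to\infty \ \text{ as $n\to\infty$} .
\end{equation}

\subsection*{Logarithms and twisting}

By (S1), there is an orientation preserving homeomorphism $w$ of the
sphere, which is a diffeomorphism on $\Omega(F)$, with
$w\circ h=\hh\circ w$ for $h\in F$. We modify $w$ by \emph{equivariant
  isotopies}. These are lifts of smooth isotopies of the closed surface
$\Omega(G)/G$, extended by the identity on the limit set. As $\Omega(G)$
is connected, we may assume that $w(\infty)=\infty$ and $w(x_m)=p_m$.

Since $w$ preserves orientation, there is a continuous function
\begin{equation*}
  \Theta(x,y)=\log\frac{w(x)-w(y)}{x-y}
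\end{equation*}
on the connected space of pairs of distinct points of $\C$. It is
symmetric, because $\Theta(x,y)-\Theta(y,x)$ is constant. For each
$h\in F$ there is a unique function $\kappa_h$ such that
\begin{equation} \label{kappa}
  \Theta(hx,hy)=\Theta(x,y)+\kappa_h(x)+\kappa_h(y) , \qquad
  e^{2\kappa_h(x)}=\hh'(w(x))/h'(x) .
\end{equation}
Indeed $\kappa_1=0$, and for $h\neq1$ the identity
$hx-hy=\mathrm{const}\cdot(x-y)/((x-h^{-1}\infty)(y-h^{-1}\infty))$ and
its analogue for $\hh$ give
$\kappa_h(x)=\mathrm{const}-\Theta(x,h^{-1}\infty)$. Uniqueness implies
$\kappa_{h^{-1}}(hx)=-\kappa_h(x)$.

We obtain a logarithm of $b_{km}(h)$ by setting
\begin{equation*}
  \beta_{km}(h)=\log\frac{h'(x_m)}{(hx_m-x_k)^2}+2\kappa_h(x_m)
  -2\Theta(hx_m,x_k) ,
\end{equation*}
where the first logarithm is real. From \eqref{kappa} it follows that
\begin{equation} \label{symmetry}
  \beta_{21}(h^{-1})=\beta_{12}(h) .
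\end{equation}
During an equivariant isotopy fixing $\infty$, we let $\Theta$ vary
continuously. If the isotopy also fixes $p_1$ and $p_2$, the numbers
$\beta_{km}(h)$ do not change.

\begin{lemma} \label{twist}
  The map $w$ can be chosen so that
  \begin{equation*}
    \Bigl|\sum_{h\in F}e^{s\beta_{12}(h)}\Bigr|\geq
    \frac{|1-e^{-4\pi is}|}{16}\,\Pi .
  \end{equation*}
\end{lemma}
\begin{proof}
  The terms $e^{s\beta_{12}(h)}$ lying in one of the four quadrants
  contribute at least $\Pi/4$ to $\Pi$. Hence there is a finite set
  $J\subset F$ with $|\sum_{h\in J}e^{s\beta_{12}(h)}|\geq\Pi/8$.

  Choose a loop in $\Omega(G)\setminus(Gp_2\cup G\infty)$, based at
  $p_1$, with winding number $1$ about $\hh p_2$ for $h\in J$ and $0$
  for $h\notin J$. There is an equivariant isotopy which fixes the
  orbits of $p_2$ and $\infty$ and moves $p_1$ once along this loop. It
  leaves $\kappa_h(x_2)$ unchanged. It adds $2\pi i$ to
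  $\Theta(hx_2,x_1)$ for $h\in J$, and leaves it unchanged for
  $h\notin J$. So it multiplies the terms with $h\in J$ by
  $e^{-4\pi is}$ and fixes the others. The sums before and after the
  isotopy differ by at least $|1-e^{-4\pi is}|\,\Pi/8$, so one of them
  satisfies the bound.
\end{proof}

Fix such a $w$, and define a $2\times2$ matrix $M$ by
\begin{equation*}
  M_{mj}=\sum_{h:(h,m)\neq(1,k)}e^{s\beta_{km}(h)} .
\end{equation*}
Its entries are $O(\Pi)$, and by \eqref{symmetry} its trace is
$2\sum_he^{s\beta_{12}(h)}$. Since $2s\notin\Z$, Lemma~\ref{twist} shows
that $M$ has an eigenvalue $\nu$ with $|\nu|\asymp\Pi$. This is the only
use of the hypothesis $s\neq3/2$.

\subsection*{A transfer operator}

We use a transfer operator on holomorphic functions, of the kind
familiar from the theory of the Selberg zeta function
(see \cite{GLZ}). Choose $\tau_0\in\C$ with $e^{s\tau_0}\nu=1$, and put
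$\eps=|e^{\tau_0}|$. Then $\eps^s\Pi\asymp1$, so $\eps\to0$ by
\eqref{large}. For $|\tau-\tau_0|\leq1$, let
\begin{equation*}
  \ha_j(\zeta)=p_j-\frac{e^\tau}{\zeta-p_k} , \qquad
  E_m=\D(p_m,\eps^{2/3}) .
\end{equation*}
If $(h,m)\neq(1,k)$, then $\hh B_m$ is disjoint from $B_k$. Hence
$\ha_j\hh$ has no pole in $B_m$, and maps it to within $O(\eps)$ of
$p_j$. Its derivative at $p_m$ is $e^\tau b_{km}(h)$. Let $K_{jhm}$ be
the branch of $((\ha_j\hh)')^s$ on $B_m$ with
\begin{equation*}
  K_{jhm}(p_m)=e^{s(\tau+\beta_{km}(h))} .
\end{equation*}
On $E_m$ we have $K_{jhm}=K_{jhm}(p_m)(1+O(\eps^{2/3}))$.

Let $\mathcal{A}$ be the space of pairs $\phi=(\phi_1,\phi_2)$ of
bounded holomorphic functions on $E_1$ and $E_2$, with the supremum
norm. For large $n$, the formula
\begin{equation*}
  (L_\tau\phi)_m=\sum_j\ \sum_{h:(h,m)\neq(1,k)}
  K_{jhm}\cdot(\phi_j\circ\ha_j\hh)
\end{equation*}
defines a compact operator on $\mathcal{A}$, holomorphic in $\tau$. By
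the Schwarz lemma,
$\phi_j\circ\ha_j\hh=\phi_j(p_j)+O(\eps^{1/3}\|\phi\|)$. Since
$\sum_h|K_{jhm}(p_m)|=O(1)$, it follows that
\begin{equation} \label{rank2}
  (L_\tau\phi)_m=e^{s\tau}\sum_jM_{mj}\,\phi_j(p_j)
  +O(\eps^{1/3}\|\phi\|) .
\end{equation}

\begin{lemma} \label{functional}
  For arbitrarily large $n$, there are $\tau$ and a functional
  $T\in\mathcal{A}^*$ of norm one with $T\circ L_\tau=T$. Moreover,
  \begin{equation} \label{T}
    T(\phi)=t_1\phi_1(p_1)+t_2\phi_2(p_2)+O(\eps^{1/3}\|\phi\|) ,
    \qquad |t_1|+|t_2|=1+O(\eps^{1/3}) .
  \end{equation}
\end{lemma}
\begin{proof}
  Identify $E_1$ and $E_2$ with the unit disc, and pass to a subsequence
  along which $M/\nu$ converges. By \eqref{rank2}, $L_{\tau_0+t}$
  converges in norm to $e^{st}L$, uniformly for $|t|\leq1$, where $L$
  has rank at most two and has the eigenvalue $1$. The operator
  $1-e^{st}L$ is invertible on a small circle about $t=0$.

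  Suppose that $1-L_{\tau_0+t}$ were invertible inside this circle for
  infinitely many $n$. The inverses are uniformly bounded on the circle,
  so by the maximum principle they would be uniformly bounded at $t=0$.
  Then $1-L$ would be injective, which is false. Thus $1-L_\tau$ fails
  to be invertible for some $\tau$, and the Fredholm alternative gives
  $T$. Substituting \eqref{rank2} in $T=T\circ L_\tau$ yields \eqref{T}.
\end{proof}

\subsection*{Attaching a handle}

Fix $n$, $\tau$ and $T$ as in Lemma~\ref{functional}, with $n$ large.
Write $\tau=2\log r+2i\alpha$ with $r>0$ and $\alpha\in\R$, so that
$r\asymp\eps^{1/2}$. By an equivariant isotopy fixing $p_1$, $p_2$ and
$\infty$, we arrange that:
\begin{enumerate}
\item[(w1)] on $\D(x_m,r_0)$ we have $w(z)=p_m+e^{i\alpha}(z-x_m)$, and
  $\Theta=i\alpha$ on pairs of points of this disc;
\item[(w2)] the Beltrami coefficient of $w$ vanishes on
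  $\Omega(F)\cap(\R\cup\{\infty\})$.
\end{enumerate}
The first formula in (w1) is achieved, on slightly larger discs, by the
isotopy uniqueness of oriented discs with given centers. Turning a disc
through a full rotation then changes $\Theta$ on it by $2\pi i$, which
gives the second formula. For (w2), we precompose $w$ with an isotopy
which fixes the real locus of $\Omega(F)/F$ and the discs of (w1)
pointwise, and adjusts the derivative normal to the real locus. This is
possible by the uniqueness of tubular neighborhoods. The numbers
$\beta_{km}(h)$, and hence $L_\tau$ and $T$, are unaffected.

Let
\begin{equation*}
  a_j(z)=x_j-\frac{r^2}{z-x_k} , \qquad
  A_k=\{z\in\H:r/2<|z-x_k|<2r\} .
\end{equation*}
Then $a_1=a_2^{-1}\in\mathrm{PSL}(2,\R)$ and $a_j(A_k)=A_j$. By (w1),
$w\circ a_j=\ha_j\circ w$ on $A_k$, on its mirror image, and between
them. The groups $\Gamma_0=\langle F,a_2\rangle$ and
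$\langle G,\ha_2\rangle$ are Schottky groups of rank $3$, with
fundamental domains obtained by removing the discs $\D(x_m,r)$ and
$\D(p_m,r)$ from those of $F$ and $G$. The restriction of $w$ to the
fundamental domain of $\Gamma_0$ therefore extends to an equivariant
diffeomorphism of ordinary sets, and by (S1) to a quasiconformal map.
Its Beltrami coefficient $\mu$ is admissible, by (w2).

The surface $N=\H/\Gamma_0$ is obtained from $\mathcal{O}/F$, where
\begin{equation*}
  \mathcal{O}=\H\setminus\bigcup_{h,m}h\,\overline{\D(x_m,r/2)} ,
\end{equation*}
by identifying $A_1$ with $A_2$ through $a_2$. On $\mathcal{O}$, the
operator $\Delta_\mu$ is given by $f_+(z)=w(z)$ and $f_-(z)=w(\oz)$. We
define $Q$ using these functions.

\subsection*{The eigenfunction}

For $z\in\H$ and $x\in\R$, a logarithm of $Q(z,w(x))$ is given by
\begin{equation*}
  q(z,x)=\log\frac{\Im z}{|z-x|^2}+\Theta(z,\oz)-\Theta(z,x)
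  -\Theta(\oz,x) .
\end{equation*}
By \eqref{kappa},
\begin{equation} \label{q}
  q(h^{-1}z,x)=q(z,hx)+\log h'(x)+2\kappa_h(x) .
\end{equation}
For $z\in\mathcal{O}$, let $Q_m(z)\in\mathcal{A}$ be the element whose
$m$th component is the branch of $Q(z,\cdot)^s$ on $E_m$ with value
$e^{sq(z,x_m)}$ at $p_m$, and whose other component is zero. Put
\begin{equation*}
  u_m(z)=T(Q_m(z)) , \qquad
  u(z)=\sum_{h\in F}\sum_mu_m(h^{-1}z) .
\end{equation*}
Each term solves \eqref{eigen} on $\mathcal{O}$.

Let $z\in\mathcal{O}$ lie in the Schottky fundamental domain of $F$, and
let $d(z)$ be its spherical distance from $\R\cup\{\infty\}$. The points
$f_\pm(z)$ stay a positive distance from all the discs $\hh E_m$. By
\eqref{covariance}, for $\zeta\in E_m$,
\begin{equation*}
  |Q(h^{-1}z,\zeta)|=|Q(z,\hh\zeta)|\,|\hh'(\zeta)|
  \leq C_n\,d(z)\,|\hh'(p_2)| .
\end{equation*}
Since $\delta(G)<s$, the series for $u$ converges locally uniformly to
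an $F$-invariant solution of \eqref{eigen}, with $|u|\leq C'_nd^s$ on
this fundamental domain. In particular, $u$ is square integrable there
for the hyperbolic area.

\begin{lemma} \label{match}
  If $n$ is large, then $u(z)=u_k(z)+u_j(a_jz)$ for $z\in A_k$.
\end{lemma}
\begin{proof}
  Let $(h,m)\neq(1,k)$. We claim that
  \begin{equation} \label{branches}
    Q_m(h^{-1}z)_m=K_{jhm}\cdot\bigl(Q_j(a_jz)_j\circ\ha_j\hh\bigr)
    \quad\text{on $E_m$} .
  \end{equation}
  By \eqref{covariance}, the two sides are branches of the $s$th power
  of the same function. It suffices to compare the corresponding
  logarithms at $p_m$.

  For $x=hx_m$, the function
  $\log|z-x|^2+\Theta(z,x)+\Theta(\oz,x)$ is a continuous logarithm of
  $(w(z)-w(x))(w(\oz)-w(x))$ on $\D(x_k,r_0)$. As $w(x)\notin B_k$, its
  values on $A_k$ differ from its value at $x_k$ by $O(r)$. So
  \eqref{q} and (w1) give
  \begin{equation*}
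    q(h^{-1}z,x_m)=\log\Im z+i\alpha+\beta_{km}(h)+O(r) .
  \end{equation*}
  By (w1) again,
  \begin{equation*}
    q(a_jz,x_j)=\log\Im z-2\log r-i\alpha .
  \end{equation*}
  Moving the second argument of $Q(a_jz,\cdot)$ from $p_j$ to
  $\ha_j\hh p_m$ changes its logarithm by $O(\eps/r)=O(r)$. The
  logarithm defining $K_{jhm}(p_m)$ is $2\log r+2i\alpha+\beta_{km}(h)$.
  Thus the two logarithms to be compared differ by $O(r)$. Their
  difference lies in $2\pi i\Z$, so it is zero. This proves
  \eqref{branches}.

  Summing \eqref{branches} over $(h,m)\neq(1,k)$ and applying $T$, we
  obtain
  \begin{equation*}
    u(z)-u_k(z)=T(L_\tau Q_j(a_jz))=T(Q_j(a_jz))=u_j(a_jz) . \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{existence}]
  The right-hand side in Lemma~\ref{match} is unchanged when $(z,k)$ is
  replaced by $(a_jz,j)$. Hence $u\circ a_2=u$ on $A_1$, and $u$
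  descends to a square integrable solution of \eqref{eigen} on $N$.

  To see that $u\neq0$, take $z=x_1+iRr$ with $R=1$ or $R=3/2$, so that
  $a_2z=x_2+ir/R$. The function $Q(z,\cdot)^s$ on $E_1$ and the function
  $Q(a_2z,\cdot)^s$ on $E_2$ are constant up to factors
  $1+O(\eps^{1/6})$. By Lemma~\ref{match} and \eqref{T},
  \begin{equation*}
    r^se^{is\alpha}\,u(x_1+iRr)=t_1R^{-s}+t_2R^s+O(\eps^{1/6}) .
  \end{equation*}
  Since $|t_1|+|t_2|\to1$, this cannot vanish for both values of $R$
  when $n$ is large.
\end{proof}

\section{Holomorphic extension of $\log\det(\Delta+\lambda)$}
\label{S:proof}

Only the negative values of $\lambda$ remain. For these the obstruction
already occurs on $\Teich(S)$.

\begin{lemma} \label{negative}
  If $g$ is sufficiently large, every positive number is an eigenvalue
  of some closed hyperbolic surface of genus $g$.
\end{lemma}
\begin{proof}
  Each $\lambda_j$ is continuous on the connected space $\Teich(S)$. By
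  \cite[Section~8.1]{Bu}, $\inf\lambda_j\leq1/4$ for every $j$, and
  $\inf\lambda_{2g-3}=0$. Since $\lambda_j\to\infty$ on any fixed
  surface, every number greater than $1/4$ occurs. For the others, it
  suffices to find a surface with $\lambda_{2g-3}>1/4$.

  By \cite{BS}, there are surfaces of every genus $g$ whose systoles
  tend to infinity with $g$. On these, the heat kernel at time $1$ on
  the diagonal converges uniformly to that of $\H$, which is
  \begin{equation*}
    \frac1{2\pi}\int_0^\infty e^{-1/4-y^2}\,y\tanh(\pi y)\,dy
    \leq\frac{e^{-1/4}}{4\pi} .
  \end{equation*}
  Hence $\Tr e^{-\Delta}\leq(1+o(1))(g-1)e^{-1/4}$. For large $g$,
  fewer than $2g-2$ eigenvalues can therefore lie in $[0,1/4]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{bers}]
  Since $\QF(S)$ is simply connected, the identity theorem shows that,
  for $\lambda\neq0$, the function $\log\det(\Delta+\lambda)$ extends if
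  and only if $D(\lambda,\cdot)$ has no zero. Likewise
  $\log\detp(\Delta)$ extends if and only if $\p_\lambda D(0,\cdot)$ has
  no zero. Part (1) thus follows from Theorem~\ref{char}.

  Let $\lambda\notin\{0,\frac34\}\cup[2,\infty)$. Then
  $D(\lambda,\cdot)$ has a zero in every sufficiently large genus. For
  $\lambda<0$ this is Lemma~\ref{negative}; in all other cases it
  follows from Propositions~\ref{existence} and~\ref{transplant}. This
  proves part (2). The corollary follows from these statements and the
  description of the zeros of $D$ in Theorem~\ref{char}.
\end{proof}

\begin{remark*}
  By Lemma~\ref{euler}, \eqref{D=E} and analytic continuation in $s$, we
  have $D(s(s-1),\rho)\neq0$ for all real $s>\delta(\rho)$. In the
  undecided case $\lambda=3/4$, a zero can therefore occur only at a
  quasifuchsian group whose limit set has dimension at least $3/2$.
\end{remark*}

\end{document}
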